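\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb RP^2}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Tr}{Tr}

\title[Floating planes and convex domains]{Fractal closures of floating planes\\ via convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Oh showed that the locally symmetric space of a Zariski dense Hitchin surface group in $\SL_3(\Z)$ can contain geodesic planes whose closures have non-integer Hausdorff dimensions accumulating at $2$.

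We give a short proof. Each of their floating planes corresponds to a thin ellipse in $\RP$. When this ellipse lies in the convex domain of the Hitchin group, proper discontinuity determines the closure of the plane. The argument gives the exact dimension, and it applies to every Hitchin group that meets $\SO(2,1)$ in a non-elementary subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Ratner's orbit closure theorem \cite{Ra}, an immersed totally geodesic hyperbolic plane in a finite-volume locally symmetric space of noncompact type has an immersed submanifold as its closure. Forms of this rigidity survive in some hyperbolic manifolds of infinite volume. They were established for acylindrical $3$-manifolds by McMullen--Mohammadi--Oh \cite{MMO,MMO2} and Benoist--Oh \cite{BO}, and for manifolds with Fuchsian ends by Lee--Oh \cite{LO}.

Rigidity can also fail. In the quasi-Fuchsian examples of \cite{MMO}, a plane inherits a fractal closure from a geodesic in a totally geodesic subsurface. Dey and Oh \cite{DO} found the first counterexamples in higher rank, and the purpose of this paper is to simplify their proof.

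\medskip
Let
$$G=\SL_3(\R),\quad K=\SO(3),\quad X=G/K,\quad o=[K].$$
For $F=x^2-y^2-z^2$, put $H=\SO(F)^\circ$ and $Y=Ho$. Then $Y$ is a totally geodesic plane in $X$. Set
$$A_0=\left\{\begin{pmatrix}\cosh s&0&\sinh s\\0&1&0\\ \sinh s&0&\cosh s\end{pmatrix}:s\in\R\right\},
\qquad a_t=\diag(e^t,e^{-2t},e^t).$$
The element $a_t$ commutes with $A_0$. It translates the maximal flat through $A_0o$ in the direction orthogonal to $Y$. Following \cite{DO}, the \emph{floating geodesic plane} of height $t>0$ over a geodesic $L=hA_0o$, $h\in H$, is
$$Y_{L,t}=ha_tY.$$
Its image in a quotient $\Ga\ba X$ goes by the same name. (The form used in \cite{DO} is $2xz-y^2$. It differs from $F$ by a rotation of the $xz$-plane, which commutes with $a_t$.)

A representation of a closed orientable surface group into $G$ is \emph{Hitchin} if it can be continuously deformed to an isomorphism onto a cocompact lattice of $H$. Its image is a \emph{Hitchin surface subgroup}. We write $\dim$ for Hausdorff dimension. The theorem to be proved is \cite[Theorem 1.1]{DO}:

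\begin{theorem}[Dey--Oh]\label{main}
For some Zariski dense Hitchin surface subgroup $\Ga<G$ contained in $\SL_3(\Z)$, there is a sequence of floating geodesic planes in $\Ga\ba X$ whose closures have Hausdorff dimensions greater than $2$ and tending to $2$.
\end{theorem}

We deduce it from the following statement, together with one explicit example.

\begin{theorem}\label{hitchin}
Let $\Ga<G$ be a Hitchin surface subgroup such that $\Ga\cap H$ is non-elementary. Then there are $t_0>0$, geodesics $L_n\subset Y$, and Schottky subgroups $\Delta_n<\Ga\cap H$ with critical exponents $0<\delta_n\to0$, such that
$$\dim\overline{\Ga\ba\Ga Y_{L_n,t}}=2+2\delta_n\qquad\text{for all $n\geq1$ and $t>t_0$.}$$
\end{theorem}

Theorem \ref{hitchin} in turn rests on a description of closures that holds for any group acting properly on a convex domain. Let $D=\{F>0\}\subset\RP$ be the Klein model of the hyperbolic plane, with curvature $-1$, and let $p=[1:0:0]$. We identify $Y$ with $D$ by $ho\mapsto hp$. Thus a geodesic $L\subset Y$ becomes a chord of $D$, and its open hyperbolic $r$-neighborhood $N_r(L)$ becomes a subset of $\RP$. An open subset of $\RP$ is \emph{properly convex} if it is convex and bounded in some affine chart.

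\begin{theorem}\label{closure}
Let $\Ga<G$ act properly discontinuously on a properly convex open set $\Omega\subset\RP$, and let $\Delta<\Ga\cap H$. Let $L=hA_0o$ be a geodesic with bounded image in $\Delta\ba Y$, and put $Z=\overline{\Delta hA_0}\subset H$. Suppose that
$$N_r(L)\subset\Omega\qquad\text{and}\qquad e^{-3t}<\tanh r.$$
Then $\overline{\Ga ha_tH}=\Ga Za_tH$ and $\overline{\Ga Y_{L,t}}=\Ga Za_tY$. Moreover,
$$\dim\overline{\Ga ha_tH}=\dim Z+2,\qquad \dim\overline{\Ga Y_{L,t}}=\dim Z+1.$$
\end{theorem}

For the bulging deformations of Fuchsian groups studied in \cite{DO}, this turns the upper bounds of \cite[Theorems 1.2 and 1.3]{DO} into equalities. It also removes their admissibility and width hypotheses. We explain this in the appendix, which is not used in the proof of Theorem \ref{main}.

\subsection*{On the proof ideas}
The proof has four steps. No result of \cite{DO} is assumed. Apart from textbook facts, we use the convex domain of a Hitchin group and Sullivan's results on convex cocompact Fuchsian groups, stated as Theorems \ref{cg} and \ref{su}.

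\subsubsection*{1. Thin ellipses}
We follow the ellipse $ha_tD$ in place of the plane $ha_tY$. It is a neighborhood of $L$ in $D$ whose radius tends to $0$ as $t\to\infty$. Once it lies in $\Omega$, a convergent sequence of its $\Ga$-translates can involve only finitely many cosets of $\Delta$. This replaces the part of \cite{DO} that controls the nearest-point projection $X\to Y$ by Busemann functions and then embeds a piece of a Fuchsian quotient in the bulged manifold.

\subsubsection*{2. Dimension}
As in \cite{DO}, the set $Za_tY$ is the image of $Z\times\R$ under an $H$-equivariant map $H\times\R\to X$. This map is not an immersion everywhere. However, a trace computation shows that it is one on $H\times(0,\varepsilon)$, and that suffices to compute the dimension.

\subsubsection*{3. Fuchsian subgroups}
The domain $\Omega$ contains the convex hull of the limit set of any non-elementary subgroup of $\Ga\cap H$. So Step 1 applies to all geodesics in the hull of a Schottky subgroup. We choose these geodesics as Dey and Oh do, by taking high powers of the generators and applying Sullivan's ergodicity theorem.

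\subsubsection*{4. An integral example}
The arithmetic example of \cite{DO} is based on \cite{LT} and a covering construction. We use instead one of the integral triangle reflection groups of Kac and Vinberg \cite{KV}, in which we exhibit three reflections preserving a conic. See \cite{ADLM} for Zariski closures of linear reflection groups in general.

\medskip
The floating planes are due to Dey and Oh, who also identified the conic $ha_t\partial D$ as the projective limit set of $Y_{L,t}$. The idea of drawing the fractal from a geodesic in a Fuchsian subsurface comes from \cite{MMO,DO}. Groups that divide a convex domain and meet the stabilizer of an ellipsoid Zariski densely also appear in \cite{DDT}, in connection with dynamics on flag manifolds.

\section{Closures of floating planes}

The goal of this section is the first assertion of Theorem \ref{closure}.

\begin{prop}\label{closed}
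Under the hypotheses of Theorem \ref{closure}, we have $\overline{\Ga ha_tH}=\Ga Za_tH$ and $\overline{\Ga Y_{L,t}}=\Ga Za_tY$.
\end{prop}

In the chart $x=1$, with coordinates $(y,z)$, the set $D$ is the unit disk and $p$ is its center. The geodesic $A_0p$ is the diameter $y=0$, and $a_t$ acts by $(y,z)\mapsto(e^{-3t}y,z)$. The stabilizer of $p$ in $H$ is $K_0=H\cap K$. Put
$$u_s=\begin{pmatrix}\cosh s&\sinh s&0\\ \sinh s&\cosh s&0\\0&0&1\end{pmatrix}\in H.$$
Then $s\mapsto u_sp=(\tanh s,0)$ is the unit speed geodesic perpendicular to $A_0p$ at $p$. Its $A_0$-translates cover $D$, so $H=A_0\{u_s:s\in\R\}K_0$. Since $a_t$ commutes with $A_0$, every right $A_0$-invariant set $Z\subset H$ satisfies
\begin{equation}\label{param}
Za_tH=\{c\,a_tu_sk: c\in Z,\ s\in\R,\ k\in K_0\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{closed}]
Consider the compact segment
$$I=\{(y,0):|y|\le e^{-3t}\}\subset D.$$
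It contains $a_tu_sp$ for every $s$. As $e^{-3t}<\tanh r$, its points are at hyperbolic distance less than $r$ from $p$. Since $Zp\subset\overline{\Delta L}$, we get $ZI\subset\Delta N_r(L)\subset\Omega$. By \eqref{param},
\begin{equation}\label{inside}
Za_tD=Za_tHp\subset ZI\subset\Omega.
\end{equation}

We claim that $\Ga Za_tH$ is closed. Suppose that $g_n\in\Ga Za_tH$ and $g_n\to g\in G$. By \eqref{inside}, $g_nD\subset\Omega$ for all $n$, so $gD\subset\overline\Omega$. The set $gD$ is open, and the convex set $\Omega$ is the interior of its closure. Hence $gp\in\Omega$.

Because $L$ has bounded image in $\Delta\ba Y$, we have $Z=\Delta C$ for a compact set $C\subset Z$. By \eqref{param} we may write
$$g_n=\gamma_nc_na_tu_{s_n}k_n,\qquad\gamma_n\in\Ga,\quad c_n\in C,\quad s_n\in\R,\quad k_n\in K_0.$$
Then $g_np\in\gamma_n(CI)$. Here $CI$ is a compact subset of $\Omega$, and $g_np$ converges in $\Omega$. By proper discontinuity, $\gamma_n$ takes only finitely many values. Along a subsequence, $\gamma_n=\gamma$ and $c_n\to c\in C$. It follows that
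$$(\gamma ca_t)^{-1}g=\lim u_{s_n}k_n\in H,$$
which proves the claim.

The set $\Ga ha_tH=\Ga(\Delta hA_0)a_tH$ is dense in $\Ga Za_tH$, so the first equality holds. The second follows because the projection $G\to X$ is proper.
\end{proof}

\section{Dimension of a union of floating planes}

In this section we prove the following formulas and complete the proof of Theorem \ref{closure}.

\begin{prop}\label{dimension}
Let $t\neq0$, and let $Z\subset H$ be nonempty, closed and right $A_0$-invariant. Then
$$\dim Za_tY=\dim Z+1,\qquad\dim Za_tH=\dim Z+2.$$
\end{prop}

\begin{lemma}\label{immersion}
Let $t\ne0$. For some $\varepsilon>0$, the map
$$\Phi:H\times\R\to X,\qquad\Phi(h,s)=ha_tu_so,$$
is an immersion on $H\times(0,\varepsilon)$.
\end{lemma}

\begin{proof}
By equivariance it is enough to consider the points $(e,s)$. Embed $X$ in the space of symmetric matrices by $go\mapsto gg^T$. Then $\Phi(h,s)=hM_sh^T$, where
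$$M_s=a_tu_{2s}a_t=\begin{pmatrix}e^{2t}\cosh2s&e^{-t}\sinh2s&0\\ e^{-t}\sinh2s&e^{-4t}\cosh2s&0\\0&0&e^{2t}\end{pmatrix}.$$
Put $J=\diag(1,-1,-1)$. The Lie algebra $\mathfrak h$ of $H$ consists of the matrices $V$ with $JV+V^TJ=0$, that is,
$$V=\begin{pmatrix}0&v_1&v_2\\ v_1&0&v_3\\ v_2&-v_3&0\end{pmatrix}.$$
The entries of $VM_0+M_0V^T$ above the diagonal are
$$(e^{2t}+e^{-4t})v_1,\qquad2e^{2t}v_2,\qquad(e^{2t}-e^{-4t})v_3.$$
So the linear map $V\mapsto VM_s+M_sV^T$ is injective on $\mathfrak h$ for $s=0$, and therefore for all $s$ in some interval $(-\varepsilon,\varepsilon)$.

Let $0<s<\varepsilon$, and suppose that
$$d\Phi_{(e,s)}(V,\lambda)=VM_s+M_sV^T+\lambda M_s'=0.$$
Multiply by $J$ and take the trace. The first two terms contribute $\Tr((JV+V^TJ)M_s)=0$, leaving
$$0=\lambda\Tr(JM_s')=2\lambda(e^{2t}-e^{-4t})\sinh2s.$$
Thus $\lambda=0$, and then $V=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
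Hausdorff dimension is stable under countable unions. Hence smooth maps do not increase it, and immersions, being locally bi-Lipschitz, preserve it. Taking the product with a $k$-manifold raises it by $k$; see \cite[Chapter 7]{Fa}. By \eqref{param}, $Za_tY=\Phi(Z\times\R)$. So Lemma \ref{immersion} gives
$$\dim Z+1=\dim\Phi(Z\times(0,\varepsilon))\le\dim Za_tY\le\dim Z+1.$$

The map $(h,s,k)\mapsto ha_tu_sk$ is an immersion of $H\times(0,\varepsilon)\times K_0$ in $G$. Indeed, its composition with $G\to X$ is $\Phi(h,s)$, and it is an immersion in the variable $k$. The same argument now gives $\dim Za_tH=\dim Z+2$.
\end{proof}

\subsection*{Proof of Theorem \ref{closure}}
The inequality $e^{-3t}<\tanh r$ forces $t>0$, and $\Ga$ is countable. The theorem therefore follows from Propositions \ref{closed} and \ref{dimension}.\qed

\section{Fuchsian subgroups of Hitchin groups}

This section proves Theorem \ref{hitchin}. For a non-elementary discrete subgroup $\Delta<H$, let $\La_\Delta\subset\partial D$ be its limit set, and let $\hull(\Delta)\subset D$ be the closed convex hull of $\La_\Delta$. The group $\Delta$ is \emph{convex cocompact} if $\Delta\ba\hull(\Delta)$ is compact. By a \emph{Schottky group} we mean a convex cocompact free group of rank two. Every non-elementary discrete subgroup of $H$ contains one.

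\subsection*{The convex domain}
A properly convex open set is \emph{strictly convex} if its boundary contains no segment. The next theorem is due to Choi and Goldman \cite{CG}. Strict convexity goes back to Kuiper and Benz\'ecri; see \cite[Theorem 3.2]{Go}.

\begin{theorem}\label{cg}
A Hitchin representation into $G$ is faithful, and its image acts freely and properly discontinuously on a strictly convex open set $\Omega\subset\RP$.
\end{theorem}

\begin{lemma}\label{hull}
If a non-elementary discrete subgroup $\Delta<H$ preserves a nonempty strictly convex open set $\Omega\subset\RP$, then $\hull(\Delta)\subset\Omega$.
\end{lemma}

\begin{proof}
Let $g\in\Delta$ be hyperbolic, with attracting and repelling points $g^\pm\in\partial D$. Let $m_g$ be the line tangent to $\partial D$ at $g^+$. The eigenvalues of $g$ are $\lambda>1>\lambda^{-1}$, and $m_g$ is spanned by the first two eigenvectors. Thus $g^nq\to g^+$ for every point $q$ off a certain line. Dually, $g^nm\to m_g$ for every line $m$ not containing $g^-$.

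Taking $q\in\Omega$ shows that $g^+\in\overline\Omega$. Such points are dense in $\La_\Delta$, so $\La_\Delta\subset\overline\Omega$. Next take a line $m$ disjoint from $\overline\Omega$. It avoids $g^-$, and all the lines $g^nm$ miss the open set $\Omega$. Hence $m_g$ misses $\Omega$ too.

A point $q\in\hull(\Delta)$ lies in a possibly degenerate ideal triangle with vertices in $\La_\Delta$. Choose $g$ so that $g^+$ is not a vertex. In the affine plane $\RP-m_g$, both $D$ and $\Omega$ are convex, and the triangle is the affine convex hull of its vertices. It therefore lies in $\overline\Omega$. Since $q$ is not a vertex, it is an interior point of a segment in $\overline\Omega$. By strict convexity, $q\in\Omega$.
\end{proof}

\subsection*{Geodesics with small closures}
Let $Z_\Delta$ be the set of $h\in H$ such that both endpoints of the geodesic $hA_0p$ belong to $\La_\Delta$.

\begin{theorem}[Sullivan \cite{Su}]\label{su}
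Let $\Delta<H$ be torsion-free, non-elementary and convex cocompact, with critical exponent $\delta$. Then $\delta>0$, and $\La_\Delta$ is Ahlfors $\delta$-regular: it carries a measure for which balls of small radius $\rho$ centered in $\La_\Delta$ have mass comparable to $\rho^\delta$. The action of $A_0$ on $\Delta\ba Z_\Delta$ is ergodic for an invariant probability measure of full support.
\end{theorem}

The following consequence is also used in \cite[Section 9]{DO}. We include its proof.

\begin{lemma}\label{schottky}
Let $\Delta=\langle g_1,g_2\rangle<H$ be a Schottky group, and let $\delta_n$ be the critical exponent of $\Delta_n=\langle g_1^n,g_2^n\rangle$. Then $0<\delta_n\to0$, and there are $h_n\in Z_{\Delta_n}$ with
$$\dim\overline{\Delta_nh_nA_0}=1+2\delta_n.$$
\end{lemma}

\begin{proof}
By convex cocompactness, there are $c,c'>0$ such that $d(p,wp)\ge c|w|-c'$ for all $w\in\Delta$, where $|w|$ is the word length in $g_1,g_2$. There are $4\cdot3^{k-1}$ reduced words of length $k$ in $g_1^n,g_2^n$, and each has $|w|=nk$. So $\Delta_n$ is convex cocompact, and its Poincar\'e series $\sum_{w\in\Delta_n}e^{-sd(p,wp)}$ converges for $s>(\log3)/(cn)$. Thus $0<\delta_n\le(\log3)/(cn)$.

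By Theorem \ref{su}, some $A_0$-orbit is dense in $\Delta_n\ba Z_{\Delta_n}$. In other words, $\overline{\Delta_nh_nA_0}=Z_{\Delta_n}$ for some $h_n$. The two endpoints and a time parameter form smooth coordinates on $H$. In these coordinates
$$Z_{\Delta_n}=(\La_{\Delta_n}\times\La_{\Delta_n}-\text{diagonal})\times\R,$$
which has dimension $2\delta_n+1$ by Ahlfors regularity.
\end{proof}

\subsection*{Proof of Theorem \ref{hitchin}}
Take $\Omega$ from Theorem \ref{cg} and a Schottky subgroup $\Delta<\Ga\cap H$. By Lemma \ref{hull}, the $\Delta$-invariant open set $\Omega\cap D$ contains $\hull(\Delta)$. Since $\Delta\ba\hull(\Delta)$ is compact, $\Omega$ contains the $r$-neighborhood of $\hull(\Delta)$ for some $r>0$. Put $t_0=\frac13\log\coth r$.

Let $\Delta_n$ and $h_n$ be as in Lemma \ref{schottky}, and set $L_n=h_nA_0o$. Then $L_n\subset\hull(\Delta_n)\subset\hull(\Delta)$. So $L_n$ has bounded image in $\Delta_n\ba Y$, and $N_r(L_n)\subset\Omega$. For $t>t_0$, Theorem \ref{closure} applied to $\Delta_n$ gives
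$$\dim\overline{\Ga Y_{L_n,t}}=2+2\delta_n.$$
This set is the preimage of $\overline{\Ga\ba\Ga Y_{L_n,t}}$ under the Riemannian covering $X\to\Ga\ba X$, so the two have the same dimension.\qed

\section{An integral Hitchin group}

It remains to produce a suitable group.

\begin{prop}\label{example}
There is a Hitchin surface subgroup $\Ga<\SL_3(\Z)$ that is Zariski dense in $G$ and has $\Ga\cap H$ non-elementary.
\end{prop}

\subsection*{The triangle group}
We recall the construction of \cite{KV}. Let $T$ be the Coxeter group with generators $\sigma_1,\sigma_2,\sigma_3$ and exponents $m_{12}=4$, $m_{23}=6$, $m_{13}=3$. It is the reflection group of a compact hyperbolic triangle. Let $(c_{ij})$ be a real $3\times3$ matrix with
\begin{equation}\label{cartan}
c_{ii}=2,\qquad c_{ij}<0,\qquad c_{ij}c_{ji}=4\cos^2(\pi/m_{ij})\quad(i\ne j).
\end{equation}
Define reflections of $\R^3$ by $s_i(v)=v-(\sum_jc_{ij}v_j)e_i$. On the plane $\langle e_i,e_j\rangle$, the product $s_is_j$ has determinant $1$ and trace $c_{ij}c_{ji}-2=2\cos(2\pi/m_{ij})$. It fixes a complementary line pointwise. So $s_is_j$ has order $m_{ij}$, and $\sigma_i\mapsto s_i$ defines a representation of $T$.

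The matrices satisfying \eqref{cartan} form a connected set. Its symmetric member gives the standard realization of $T$ as a cocompact hyperbolic reflection group. Let $T_0<T$ be any torsion-free orientation-preserving subgroup of finite index. It follows that all these representations restrict to Hitchin representations of the surface group $T_0$.

Let $\rho:T\to\GL_3(\Z)$ be the representation given by
$$(c_{ij})=\begin{pmatrix}2&-1&-1\\-2&2&-3\\-1&-1&2\end{pmatrix}.$$
Explicitly, with $s_4=s_2s_1s_2$,
\begin{align*}
s_1(x,y,z)&=(y+z-x,\ y,\ z),& s_2(x,y,z)&=(x,\ 2x-y+3z,\ z),\\
s_3(x,y,z)&=(x,\ y,\ x+y-z),& s_4(x,y,z)&=(x-y+4z,\ 8z-y,\ z).
\end{align*}

\subsection*{A conic preserved by three reflections}
Consider the quadratic form
\begin{align}
Q&=16x^2+7y^2+16z^2-16(xy+yz+zx)\label{q1}\\
&=3(y-4z)^2+4(2x-y-4z)(2x-y+2z).\label{q2}
\end{align}
In \eqref{q1}, the terms involving $x$ add up to $16x(x-y-z)$, so $s_1$ preserves $Q$. By the symmetry $x\leftrightarrow z$, so does $s_3$. The reflection $s_4$ negates $y-4z$ and fixes $2x-y$ and $z$, so it preserves $Q$ by \eqref{q2}. On the other hand, $s_2$ does not preserve $Q$, since $Q(e_1)=16$ and $Q(s_2e_1)=12$.

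\begin{proof}[Proof of Proposition \ref{example}]
By \eqref{q2}, we have $-Q/3=\lambda_1\lambda_2-\lambda_3^2$ for three independent rational linear forms $\lambda_i$. The form $F=(x+z)(x-z)-y^2$ has the same shape. (So does $2xz-y^2$, and the proof works equally for that normalization of $H$.) Hence $F\circ g=-Q/3$ for some $g\in\GL_3(\Q)$.

Choose an integer $N\geq1$ such that $Ng$ and $Ng^{-1}$ are integral. Choose $T_0$ as above, small enough that $\rho(T_0)$ is trivial modulo $N^2$. Put
$$W=g\rho(T)g^{-1},\qquad\Ga=g\rho(T_0)g^{-1}.$$
Then $\Ga<\SL_3(\Z)$, and $\Ga$ has finite index in $W$. Since $g$ is a real multiple of an element of the connected group $G$, the group $\Ga$ is Hitchin.

The discrete group $R=g\langle s_1s_3,s_3s_4\rangle g^{-1}$ lies in $W\cap\SO(F)$ and acts on $D$ by isometries. The element $s_1s_3$ has order $3$, so it gives a rotation. The element $s_3s_4$ has trace $11$, so it gives a hyperbolic isometry. A rotation of order $3$ preserves no geodesic, and hence $R$ is non-elementary. As $\Ga\cap H$ contains a finite index subgroup of $R$, it is non-elementary as well.

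Let $\mathfrak l$ be the Lie algebra of the Zariski closure of $\Ga$, or equivalently of $W$. A non-elementary discrete subgroup of $H$ is Zariski dense in $\SO(F)$, so $\mathfrak l\supset\mathfrak h$. The $\mathfrak h$-module $\mathfrak{sl}_3(\R)/\mathfrak h$ is irreducible, so $\mathfrak l$ is $\mathfrak h$ or $\mathfrak{sl}_3(\R)$. If $\mathfrak l=\mathfrak h$, then $W$ normalizes $H$ and thus preserves $F$ up to scalars. These scalars equal $1$, because the elements of $W$ have determinant $\pm1$. Then $s_2$ would preserve $Q$, which is false. Therefore $\Ga$ is Zariski dense in $G$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Apply Theorem \ref{hitchin} to the group of Proposition \ref{example}, with any fixed $t>t_0$.\qed

\appendix
\section{Bulging deformations}

Let $\Ga_0<H$ be a torsion-free cocompact lattice, and let $\beta$ be a simple closed geodesic in $S=\Ga_0\ba Y$. Fix a component $Y_1$ of the complement in $Y$ of the lifts of $\beta$, and let $\Delta<\Ga_0$ be its stabilizer. A bulging deformation of $\Ga_0$ along $\beta$ \cite{Go2} is Hitchin, and we normalize it by conjugation to be the identity on $\Delta$. The following theorem then applies to its image, whatever the bulging parameter.

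\begin{theorem}
Let $\Ga<G$ be a Hitchin surface subgroup containing $\Delta$. Let $L=hA_0o\subset Y_1$ be a geodesic whose image $\ell\subset S$ is at distance $r>0$ from $\beta$, and put $\kappa=\dim\overline{\Ga_0hA_0}$. For $t>\frac13\log\coth r$,
$$\dim\overline{\Ga\ba\Ga ha_tH}=\kappa+2,\qquad\dim\overline{\Ga\ba\Ga Y_{L,t}}=\kappa+1.$$
If $\dim\overline\ell<2$, then $\kappa=\dim\overline\ell$. Moreover, there are geodesics $L_n\subset Y_1$ whose images satisfy $\inf_nd(\ell_n,\beta)>0$ and $1<\dim\overline{\ell_n}\to1$.
\end{theorem}

\begin{proof}
The group $\Delta$ is convex cocompact, with $\hull(\Delta)=\overline{Y_1}$. Lemma \ref{hull} gives $N_r(L)\subset Y_1\subset\Omega$. For $Z=\overline{\Delta hA_0}$, the quotient $\Delta\ba Z$ is compact, so $\overline{\Ga_0hA_0}=\Ga_0Z$ and $\dim Z=\kappa$. The two formulas now follow from Theorem \ref{closure}.

The set $\overline\ell$ is the image of $Zp$, so $\dim\overline\ell=\dim Zp\le\kappa$. By \cite[Theorem 2.1]{HKM}, a planar set that contains a segment of each line in a nonempty family $E$ has dimension at least $1+\min(\dim E,1)$. The set $Zp$ is the union of a $(\kappa-1)$-dimensional family of chords of $D$. Hence $\dim\overline\ell\ge\min(\kappa,2)$, which proves the second assertion. (For invariant measures, the corresponding statement is due to Ledrappier and Lindenstrauss \cite{LL}.)

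For the last assertion we follow \cite[Section 9]{DO}. Realize $\Delta$ as the fundamental group of a finite-area hyperbolic surface whose cusps correspond to the boundary curves of $\Delta\ba\overline{Y_1}$. A Schottky subgroup for that structure is a free subgroup $\Delta'<\Delta$ of rank two with no nontrivial peripheral element. As a finitely generated subgroup of $\Ga_0$, it is also a Schottky subgroup of $H$.

A geodesic with endpoints in $\La_{\Delta'}$ lies in $\overline{Y_1}$, so it can meet $\partial Y_1$ only by being a lift of $\beta$. Its image in $\Delta'\ba Y$ would then be closed and bounded, giving a peripheral element of $\Delta'$. Thus the compact image of $Z_{\Delta'}p$ in $S$ misses $\beta$. Apply Lemma \ref{schottky} to $\Delta'$. By the second assertion, the resulting geodesics have $\dim\overline{\ell_n}=1+2\delta_n$ for all large $n$.
\end{proof}

\end{document}
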